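\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{Removable initial singularities for the viscous Hamilton-Jacobi
equation: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Here we give a short proof of a theorem of Bidaut-V\'eron and Dao: when
$q\geqq q_{\ast}=(N+2)/(N+1)$, a nonnegative weak solution of
\[
u_{t}-\Delta u+|\nabla u|^{q}=0
\]
in $\Omega\times(0,T)$ cannot have an isolated singularity at $(0,0)$. We split
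a cut-off function into two pieces, and slide one of them away from the origin
as time goes back to $0$. The same computation covers all the exponents,
including $q_{\ast}$. It requires no comparison principle, no special solution
and no regularity of $u$.\bigskip

\noindent\textbf{A.M.S. Subject Classification} 35K55, 35B33, 35B60, 35D30
\end{abstract}

\section{Introduction}

Given a domain $\Omega$ of $\mathbb{R}^{N}$ and $T\in(0,\infty]$, we write
$Q_{\Omega,T}=\Omega\times(0,T)$ and $\Omega_{0}=\Omega\backslash\{0\}$. We are
concerned with the \textit{nonnegative} solutions of
\begin{equation}
u_{t}-\Delta u+|\nabla u|^{q}=0\qquad\text{in }Q_{\Omega,T},\label{eq}
\end{equation}
with $q>1$, whose initial value vanishes outside the origin:
\begin{equation}
\lim_{t\rightarrow0}\int_{\Omega}u(.,t)\varphi\,dx=0,\qquad\forall\varphi\in
C_{c}(\Omega_{0}).\label{ini}
\end{equation}

The question goes back to Brezis and Friedman \cite{BrFr}. They treated the
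absorption term $u^{q}$, for which the singularity is removable exactly when
$q\geqq(N+2)/N$. For equation (\ref{eq}) the threshold is
\[
q_{\ast}=\frac{N+2}{N+1}.
\]
Below $q_{\ast}$ there are solutions starting from a Dirac mass \cite{BeLa99},
and very singular ones \cite{BeLa01}, \cite{QW}. For $q\geqq q_{\ast}$, Dirac
masses were first excluded under global integrability conditions, see
\cite{BeLa01}, \cite{BeDa}. Then Bidaut-V\'eron and Dao \cite[Theorem 1.1]{BD}
obtained the removability with no such condition. Our purpose is a new proof of
their theorem, which we state as follows. Functions equal almost everywhere are
identified, and suprema are essential ones.

\begin{theorem}
\label{main}Let $q\geqq q_{\ast}$, and let $\Omega$ be an arbitrary domain.
Suppose that $u\in L_{loc}^{1}(Q_{\Omega,T})$ is nonnegative, that
$|\nabla u|\in L_{loc}^{q}(Q_{\Omega,T})$, and that $u$ satisfies (\ref{eq}) in
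$\mathcal{D}^{\prime}(Q_{\Omega,T})$ and (\ref{ini}).\medskip

\noindent(i) For any domain $\omega\subset\subset\Omega$ and any $\tau\in(0,T)$,
there is a constant $C$ such that
\[
0\leqq u(x,t)\leqq Ct\qquad\text{a.e. in }Q_{\omega,\tau}.
\]
In particular $u$ is locally bounded in $\Omega\times[0,T)$, and
$\lim_{t\rightarrow0}\sup_{Q_{\omega,t}}u=0$.\medskip

\noindent(ii) If moreover $q\leqq2$, then $u\in C(\Omega\times[0,T))$ and
$u(.,0)=0$ in the whole of $\Omega$.
\end{theorem}

The global statement \cite[Theorem 1.2]{BD} follows in a few lines:

\begin{theorem}
\label{glob}If $\Omega=\mathbb{R}^{N}$ in Theorem \ref{main}, then $u=0$.
\end{theorem}

The proof in \cite{BD} depends on the range of $q$. For $q\leqq2$ it starts from
the $C^{2,1}$ regularity of the weak solutions, obtained by a bootstrap when
$q<2$. For $q_{\ast}<q<2$ the solution is then compared with a stationary
supersolution. To reach $q=q_{\ast}$, a maximal self-similar solution is built
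from the large solutions and universal bounds of Crandall, Lions and Souganidis
\cite{CLS}, and it vanishes by the classification of profiles of Qi and Wang
\cite{QW}. For $q\geqq2$ another argument is given, through the function
$1-e^{-u}$ and a trace theorem. Local estimates and initial traces were studied
further in \cite{Bi} and \cite{BD2}, but we know of no other proof of Theorem
\ref{main}.\medskip

Our argument rests on one observation. A test function $\varphi$ depending on
time produces the term $\int u\varphi_{t}$, which the absorption does not
control, since it does not see the size of $u$. But \textit{if $\varphi$ moves
by translation}, then $\varphi_{t}$ is a space derivative, and the derivative
can be put on $u$. So we measure the mass of $u(.,r^{2})$ in the ball $B_{r}$
with a bump of width $r$ which at time $0$ lies \textit{beside} the origin,
where there is no initial mass. The cost of this displacement is of order
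$r^{N+2-q^{\prime}}$, where $q^{\prime}=q/(q-1)$, and
\begin{equation}
q\geqq q_{\ast}\Longleftrightarrow q^{\prime}\leqq N+2.\label{exp}
\end{equation}

Several ingredients are borrowed. The test functions $\xi^{q^{\prime}}$, with
$\xi$ independent of $t$, are used in \cite{BD} for the global statement; in
\cite[Lemma 3.1]{Bi} $\xi$ may depend on $t$, but the term $u|\xi_{t}|$ is kept.
Estimating a subsolution along a bundle of trajectories is an averaged form of
the Lax formula, familiar for first order equations, see for example
\cite[Section 2]{CPT} and \cite[Section 5.2]{OPS}. Applying first the Young
inequality and then the H\"older inequality at a critical exponent is a standard
device of the test function method \cite{MiPo}. The extension by $0$ to negative
times comes from \cite{BrFr}, and the Hopf-Cole function $e^{-u}$ also occurs in
\cite{BD}. What we add is the splitting of Proposition \ref{mass}, together with
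a short way to the continuity of $u$.\medskip

In Section \ref{two} we prove the inequality for moving test functions, and the
continuity of the weak solutions for $q\leqq2$. In Section \ref{three} we prove
Theorems \ref{main} and \ref{glob}. No result on equation (\ref{eq}) is assumed.
From the linear theory we only need the heat kernel and the smoothness of the
distributional solutions of the heat equation.

\section{Weak solutions and continuity\label{two}}

\subsection{Moving test functions}

\begin{definition}
A weak solution (resp. subsolution) of (\ref{eq}) is a nonnegative function
$u\in L_{loc}^{1}(Q_{\Omega,T})$ with $|\nabla u|\in L_{loc}^{q}(Q_{\Omega,T})$,
such that $u_{t}-\Delta u+|\nabla u|^{q}=0$ (resp. $\leqq0$) in
$\mathcal{D}^{\prime}(Q_{\Omega,T})$.
\end{definition}

Almost every time is a Lebesgue point of the map
$t\mapsto u(.,t)\in L_{loc}^{1}(\Omega)$. \textit{We evaluate $u$ only at these
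times}, also when taking limits; thus it is enough that (\ref{ini}) holds up to
a null set of times. Using cut-off functions in $t$, we see that any weak
subsolution satisfies, for $0<s<\tau<T$ and any nonnegative
$\varphi\in C_{c}^{1}(\Omega\times[0,\tau])$,
\begin{equation}
\int_{\Omega}(u\varphi)(.,\tau)\,dx+\int_{s}^{\tau}\!\!\int_{\Omega}
(-u\varphi_{t}+\nabla u\cdot\nabla\varphi+|\nabla u|^{q}\varphi)\,dxdt
\leqq\int_{\Omega}(u\varphi)(.,s)\,dx.\label{weak}
\end{equation}

\begin{lemma}
\label{move}Let $q>1$, let $u$ be a weak subsolution of (\ref{eq}), and
$0<s<\tau<T$. Let $\xi\in C_{c}^{1}(\Omega\times[0,\tau])$ be nonnegative, with
$\xi_{t}+b\cdot\nabla\xi=0$ for some constant vector $b\in\mathbb{R}^{N}$. Set
$m(t)=\int_{\Omega}(u\xi^{q^{\prime}})(.,t)\,dx$ and
\[
X^{q}=\int_{s}^{\tau}\!\!\int_{\Omega}|\nabla u|^{q}\xi^{q^{\prime}}dxdt,\qquad
K^{q^{\prime}}=\int_{0}^{\tau}\!\!\int_{\Omega}
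(q^{\prime}|\nabla\xi|+|b|\xi)^{q^{\prime}}dxdt.
\]
Then
\begin{align}
m(\tau) &  \leqq m(s)+KX,\label{hol}\\
q^{\prime}m(\tau)+X^{q} &  \leqq q^{\prime}m(s)+K^{q^{\prime}}.\label{you}
\end{align}
\end{lemma}

\begin{proof}
Take $\varphi=\xi^{q^{\prime}}$ in (\ref{weak}). Since
$\varphi_{t}=-b\cdot\nabla\varphi$, we have
$\int_{\Omega}u\varphi_{t}\,dx=\int_{\Omega}\varphi\,b\cdot\nabla u\,dx$ for
almost every $t$. As $(q^{\prime}-1)q=q^{\prime}$, the H\"older inequality gives
\[
m(\tau)+X^{q}\leqq m(s)+\int_{s}^{\tau}\!\!\int_{\Omega}\xi^{q^{\prime}-1}
\nabla u\cdot(\xi b-q^{\prime}\nabla\xi)\,dxdt\leqq m(s)+KX.
\]
This contains (\ref{hol}), and (\ref{you}) follows from
$KX\leqq X^{q}/q+K^{q^{\prime}}/q^{\prime}$.
\end{proof}

\subsection{Subcaloric functions}

Let $L=\partial_{t}-\Delta$, and let $G$ be the heat kernel, extended by $0$ for
$t\leqq0$. A locally integrable function $w$ on an open set
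$Q\subset\mathbb{R}^{N+1}$ is subcaloric if $Lw\leqq0$ in
$\mathcal{D}^{\prime}(Q)$. Then $-Lw$ is a nonnegative Radon measure. Given an
open set $D\subset\subset Q$, call $\mu$ its restriction to $D$, and
\[
P(z)=\int G(z-\zeta)\,d\mu(\zeta)\in[0,\infty],\qquad z\in\mathbb{R}^{N+1}.
\]
The function $P$ is locally integrable and $LP=\mu$, so that $w+P$ solves the
heat equation in $D$. This is the Riesz decomposition:
\begin{equation}
w=h-P\quad\text{a.e. in }D,\qquad h\in C^{\infty}(D).\label{riesz}
\end{equation}

The rest of this section is needed only for part (ii) of Theorem \ref{main}. We
set
\[
w^{\ast}(z)=\lim_{\rho\rightarrow0}\esssup_{B(z,\rho)}w,\qquad
w_{\ast}(z)=\lim_{\rho\rightarrow0}\essinf_{B(z,\rho)}w.
\]
These functions are respectively upper and lower semicontinuous. The next lemma
is classical in heat potential theory, see \cite{Do}, \cite{Wa}; we include a
proof.

\begin{lemma}
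\label{add}If $w_{1},w_{2}$ are subcaloric in $Q$, then $w_{i}^{\ast}=w_{i}$
a.e., and $(w_{1}+w_{2})^{\ast}=w_{1}^{\ast}+w_{2}^{\ast}$ at every point of
$Q$.
\end{lemma}

\begin{proof}
In (\ref{riesz}), $h$ and $P$ depend additively on $w$. So it suffices to show
that $w^{\ast}=h-P$ everywhere in $D$, that is $P_{\ast}=P$. Since $G$ is lower
semicontinuous, so is $P$ by the Fatou Lemma, and $P_{\ast}\geqq P$. Conversely,
suppose that $P\geqq c\geqq0$ a.e. near $z=(x,t)$. By the semigroup property of
$G$, for any $\sigma>0$,
\[
P(z)\geqq\int_{\mathbb{R}^{N}\times(-\infty,t-\sigma)}G(z-\zeta)\,d\mu(\zeta)
=\int_{\mathbb{R}^{N}}G(y,\sigma)P(x-y,t-\sigma)\,dy.
\]
For some $\rho>0$ and almost every small $\sigma$, the last integral is at least
$c\int_{B_{\rho}}G(y,\sigma)\,dy$, which tends to $c$ as $\sigma\rightarrow0$.
Hence $P(z)\geqq c$, and $P\geqq P_{\ast}$.
\end{proof}

\subsection{Continuity for $q\leqq2$}

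\begin{proposition}
\label{cont}If $1<q\leqq2$, any weak solution $u$ of (\ref{eq}) is continuous in
$Q_{\Omega,T}$.
\end{proposition}

\begin{proof}
Denote by $f_{\varepsilon}$ the mollification of a function $f$ in $(x,t)$.
Since $u_{\varepsilon}\geqq0$ and
$|\nabla u_{\varepsilon}|^{q}\leqq1+|\nabla u_{\varepsilon}|^{2}$,
\[
L(e^{-u_{\varepsilon}})=e^{-u_{\varepsilon}}\left((|\nabla u|^{q})_{\varepsilon}
-|\nabla u_{\varepsilon}|^{2}\right)\leqq1+\bigl|(|\nabla u|^{q})_{\varepsilon}
-|\nabla u_{\varepsilon}|^{q}\bigr|,
\]
and the last term tends to $0$ in $L_{loc}^{1}(Q_{\Omega,T})$. Thus
$e^{-u}-t$ is subcaloric, as is $u$. By (\ref{riesz}), $u^{\ast}$ is finite. The
function $\sigma\mapsto\sigma+e^{-\sigma}$ is increasing on $[0,\infty)$, while
$\sigma\mapsto e^{-\sigma}$ is decreasing. So Lemma \ref{add}, applied to $u$
and $e^{-u}-t$, gives at every point
\[
u^{\ast}+e^{-u^{\ast}}=(u+e^{-u})^{\ast}=u^{\ast}+(e^{-u})^{\ast}
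=u^{\ast}+e^{-u_{\ast}}.
\]
Therefore $u^{\ast}=u_{\ast}$. This function is both upper and lower
semicontinuous, and it equals $u$ a.e.
\end{proof}

\section{The case $q\geqq q_{\ast}$\label{three}}

Throughout this section we fix a unit vector $e\in\mathbb{R}^{N}$, and
$\eta\in\mathcal{D}(B_{1})$ with $0\leqq\eta\leqq1$ and $\eta=1$ on $B_{1/2}$.

\subsection{Vanishing of the initial mass}

The main point is the following.

\begin{proposition}
\label{mass}Let $q\geqq q_{\ast}$, and let $u$ be a weak subsolution of
(\ref{eq}) satisfying (\ref{ini}). Then $u(.,t)$ tends to $0$ in
$L_{loc}^{1}(\Omega)$ as $t\rightarrow0$.
\end{proposition}

\begin{proof}
We may assume that $0\in\Omega$. Let $\psi\in C_{c}^{1}(\Omega)$ be any function
with $0\leqq\psi\leqq1$ and $\psi=1$ near $0$. We have to show that
$M(t)=\int_{\Omega}u(.,t)\psi^{q^{\prime}}dx$ tends to $0$. Fix
$\tau_{0}<\min(1,T)$ such that $\psi=1$ on $B_{2\sqrt{\tau_{0}}}$. Below, $C$
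depends only on $N,q,\psi,\eta$.

For $\tau\in(0,\tau_{0}]$ we put $r=\sqrt{\tau}$ and define, on
$\Omega\times[0,\tau]$,
\[
\xi_{1}(x,t)=\psi(x)-\eta\Bigl(\frac{x}{r}\Bigr),\qquad
\xi_{2}(x,t)=\eta\Bigl(\frac{x}{r}-\Bigl(1-\frac{t}{\tau}\Bigr)e\Bigr).
\]
Lemma \ref{move} applies to these functions, with $b_{1}=0$ and $b_{2}=-e/r$; we
call $m_{i},K_{i}$ the corresponding quantities. The support of $\xi_{2}(.,t)$
stays in $B_{2r}$, hence $0\leqq\xi_{i}\leqq\psi$. We make three observations.

$\bullet$ At time $\tau$ we have $\xi_{1}+\xi_{2}=\psi$, so that
$M(\tau)\leqq2^{q^{\prime}}(m_{1}(\tau)+m_{2}(\tau))$.

$\bullet$ Both functions vanish in a neighbourhood of $(0,0)$, because
$-e\notin\operatorname{supp}\eta$. So, $\tau$ being fixed, (\ref{ini}) implies
that $m_{i}(s)\rightarrow0$ as $s\rightarrow0$.

$\bullet$ There holds $q^{\prime}|\nabla\xi_{i}|+|b_{i}|\xi_{i}\leqq
q^{\prime}|\nabla\psi|+Cr^{-1}\chi_{B_{2r}}$. Then, from (\ref{exp}),
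\begin{equation}
K_{i}^{q^{\prime}}\leqq C(r^{2}+r^{N+2-q^{\prime}})\leqq C.\label{cost}
\end{equation}

Letting $s\rightarrow0$ in (\ref{you}) for $\xi_{1}$ and $\xi_{2}$, we obtain
$M(\tau)\leqq C$ for all $\tau\leqq\tau_{0}$. Next (\ref{you}), with $\xi=\psi$
and $b=0$, yields
\[
\int_{s}^{\tau_{0}}\!\!\int_{\Omega}|\nabla u|^{q}\psi^{q^{\prime}}dxdt\leqq
q^{\prime}M(s)+C\leqq C,
\]
so that $|\nabla u|^{q}\psi^{q^{\prime}}\in L^{1}(Q_{\Omega,\tau_{0}})$. Finally,
letting $s\rightarrow0$ in (\ref{hol}) for $\xi_{1}$ and $\xi_{2}$, we get
\[
M(\tau)\leqq C\Bigl(\int_{0}^{\tau}\!\!\int_{\Omega}|\nabla u|^{q}
\psi^{q^{\prime}}dxdt\Bigr)^{1/q},
\]
and the right-hand side tends to $0$ with $\tau$.
\end{proof}

\begin{remark}
When $q>q_{\ast}$, the bound (\ref{cost}) tends to $0$ with $r$, and the first
application of (\ref{you}) already concludes. The last two inequalities are
needed only for $q=q_{\ast}$.
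\end{remark}

\subsection{Local removability}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $\overline{u}$ be the extension of $u$ by $0$ to
$Q=\Omega\times(-\infty,T)$. By Proposition \ref{mass},
$\overline{u}\in L_{loc}^{1}(Q)$. For any nonnegative
$\varphi\in\mathcal{D}(Q)$, (\ref{weak}) gives
\[
-\int_{s}^{T}\!\!\int_{\Omega}u(\varphi_{t}+\Delta\varphi)\,dxdt\leqq
\int_{\Omega}(u\varphi)(.,s)\,dx,
\]
and the right-hand side tends to $0$ with $s$, by the same proposition. Thus
$\overline{u}$ is subcaloric in $Q$. We write $\overline{u}=h-P$ as in
(\ref{riesz}), in an open set $D\subset\subset Q$ containing
$\overline{\omega}\times[-1,\tau]$. The measure $\mu$ vanishes on $\{t<0\}$,
hence so does $P$, and therefore also $h$. Since $h$ is smooth and $P\geqq0$, it
follows that
\[
0\leqq u\leqq h\leqq t\max_{\overline{\omega}\times[0,\tau]}|h_{t}|\qquad
\text{a.e. in }Q_{\omega,\tau}.
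\]

(ii) By Proposition \ref{cont}, $u$ is continuous in $Q_{\Omega,T}$. Then the
bound of (i) holds everywhere in $Q_{\omega,\tau}$, and $u$ extends continuously
by $0$ at $t=0$.
\end{proof}

\begin{remark}
Part (i) has been proved for all weak subsolutions. On the other hand the sign
condition, assumed throughout \cite{BD} as well, cannot be dropped: for $q=2$
the function $-\ln(1+G)$ satisfies (\ref{eq}) and (\ref{ini}), and it is
unbounded near $(0,0)$.
\end{remark}

\subsection{Removability in the whole space}

\begin{proof}[Proof of Theorem \ref{glob}]
Set $I(R,t)=\int_{B_{R}}u(.,t)\,dx$. We use the function $\eta(x/2R)$ as $\xi$
in (\ref{you}), with $b=0$, and as $\varphi$ in (\ref{weak}). Letting
$s\rightarrow0$ by Proposition \ref{mass}, we find for any $R>0$
\[
I(R,t)\leqq CtR^{N-q^{\prime}},\qquad
I(R,t)\leqq CR^{-2}\int_{0}^{t}I(2R,\sigma)\,d\sigma,
\]
with $C$ independent of $R$ and $t$. By induction,
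$I(R,t)\leqq C_{k}t^{k+1}R^{N-q^{\prime}-2k}$ for any integer $k\geqq0$. We take
$2k>N$ and let $R\rightarrow\infty$, which gives $u=0$.
\end{proof}

\end{document}
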